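\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zt}{{\Z/(2)}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\QS}{\mathcal{QS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Pseudo-rotations deform the Steenrod square]{A short proof that pseudo-rotations deform the Steenrod square}
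\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Shelukhin: on a closed monotone symplectic manifold with the Poincar\'e duality property, a Hamiltonian pseudo-rotation, possibly degenerate, forces a quantum correction in the Steenrod square of the point class. A perturbation by one bump function replaces the theory of symplectically degenerate maxima, and an exact sequence replaces homological perturbation theory. One further algebraic observation removes the duality hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that Hamiltonian pseudo-rotations, the Hamiltonian maps with as few periodic points as Floer theory permits, can exist only in the presence of holomorphic spheres.

Pseudo-rotations with complicated dynamics were constructed by Anosov and Katok \cite{AK}. Symplectic methods entered their study through the work of Bramham \cite{Bramham} on the disk and of Ginzburg and G\"urel \cite{GG-pr} on projective spaces. The Chance--McDuff conjecture predicts that a manifold carrying such a map has a non-zero count of holomorphic spheres. Results of this kind were obtained by \c{C}ineli, Ginzburg and G\"urel \cite{CGG} and by Shelukhin \cite{S1}, who showed, under a duality hypothesis, that the quantum Steenrod square of the point class is deformed. That hypothesis was removed in \cite{CGG2} for non-degenerate maps and in \cite{S2} in general. Bai, Shelukhin, Wilkins and Xu \cite{BSWX} have recently extended the result to all closed symplectic manifolds and all primes.

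Much of the work in these proofs is local analysis at the fixed points. Both \cite{S1} and \cite{S2} depend on the theorem that a symplectically degenerate maximum produces infinitely many periodic orbits \cite[Theorem 1.18]{GG-ai}, which is the hard case of the Conley conjecture. Both also depend on complexes built from local Floer homology by homological perturbation, and on the transfer of the equivariant theory to these complexes. The non-degenerate argument of \cite{CGG2} rests on Seidel's computation of the local equivariant product \cite[Proposition 6.7]{Seidel}. In \cite{BSWX}, degenerate points are treated by homological perturbation and a divisibility theorem for that local product.

The proof below needs none of these tools, and does not use the mean index. It keeps the plan of \cite{S1}, which is to derive two incompatible estimates for the spectral invariant of the point class. The first estimate turns out to follow from the formal properties of spectral invariants, because a finite set is displaceable. The second follows from the Morse inequalities and the Gysin sequence. Equivariant Floer theory is used only for non-degenerate Hamiltonians, in the form established by Seidel and Wilkins.

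\section{Setup and main results}

Throughout, $(M,\om)$ is a closed connected monotone symplectic manifold of dimension $2n>0$, scaled so that $[\om]=2c_1(TM)$ on spherical classes, and $N$ is its minimal Chern number. All homology has coefficients in $\F_2$. The quantum homology is $QH(M)=H_*(M)\otimes\F_2[q,q^{-1}]$, where $\deg q=-2N$. We use only homogeneous classes, so completing in $q$ makes no difference. If $c_1$ vanishes on spheres, we put $N=\infty$ and omit $q$.

For $\phi\in\Ham(M,\om)$, let $\fix(\phi)$ be the set of fixed points whose orbits under a Hamiltonian isotopy to $\phi$ are contractible; the choice of isotopy is immaterial. When this set is finite, we count its points with their local Floer homology:
\[ N(\phi,\F_2)=\sum_{x\in\fix(\phi)}\dim HF^{\loc}(\phi,x). \]
Following \cite{S1}, we call $\phi$ an \emph{$\F_2$ Hamiltonian pseudo-rotation} if
\begin{enumerate}[label=(\roman*)]
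\item $\fix(\phi)$ is finite and $\fix(\phi^k)=\fix(\phi)$ for every $k\geq1$;
\item $HF^{\loc}(\phi,x)\neq0$ for every $x\in\fix(\phi)$;
\item $N(\phi^k,\F_2)=\dim H_*(M)$ for every $k\geq1$.
\end{enumerate}

Let $\QS\colon QH(M)\to QH(M)[[h]]$ be the quantum Steenrod square \cite{Wilkins}. The classical Steenrod square of $[pt]$ is $h^{2n}[pt]$, and $M$ is called \emph{$\zt$-Steenrod uniruled} if
\[ \QS([pt])\neq h^{2n}[pt]. \]

We write $c(y,\til\phi)$ for the spectral invariant of a non-zero class $y\in QH(M)$ at an element $\til\phi$ of the universal cover $\til{\Ham}(M,\om)$, and abbreviate
\[ \ell(\til\phi)=c([pt],\til\phi). \]
The manifold has the \emph{Poincar\'e duality property} if $\ell(\til\phi)=-c([M],\til\phi^{-1})$ for all $\til\phi$. This is the case when $N>n$ \cite{EP-Calabi}. Our goal is the main theorem of \cite{S1}.

\begin{thm}[Shelukhin]\label{thm: main}
If a closed monotone symplectic manifold has the Poincar\'e duality property and admits an $\F_2$ Hamiltonian pseudo-rotation, then it is $\zt$-Steenrod uniruled.
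\end{thm}

The duality property has a single use. It turns the triangle inequality for $c([M],\cdot)$ into the superadditivity of $\ell$:
\begin{equation}\label{eq: super}
\ell(\til\phi\,\til\psi)\geq\ell(\til\phi)+\ell(\til\psi)\qquad\text{for all }\til\phi,\til\psi\in\til{\Ham}(M,\om).
\end{equation}
Here are the two estimates to be compared. In both, $\til\phi$ is an arbitrary lift of $\phi\in\Ham(M,\om)$.

\begin{thm}\label{thm: growth}
Assume \eqref{eq: super}. If $\fix(\phi)$ is finite, then there are constants $s>0$ and $C$ such that
\[ \ell(\til\phi^k)\geq k\,\big(\ell(\til\phi)+s\big)-C\qquad\text{for all }k\geq1. \]
\end{thm}

\begin{thm}\label{thm: doubling}
Assume $\QS([pt])=h^{2n}[pt]$. If $\fix(\phi^2)$ is finite and $N(\phi^2,\F_2)=\dim H_*(M)$, then
\[ \ell(\til\phi^2)\leq2\,\ell(\til\phi). \]
\end{thm}

Theorem \ref{thm: main} follows at once. Suppose that $\phi$ is a pseudo-rotation and that $\QS([pt])=h^{2n}[pt]$. Theorem \ref{thm: growth}, together with Theorem \ref{thm: doubling} applied to $\phi,\phi^2,\phi^4,\dots$, gives
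\[ 2^m\big(\ell(\til\phi)+s\big)-C\;\leq\;\ell(\til\phi^{2^m})\;\leq\;2^m\ell(\til\phi) \]
for all $m\geq 1$. Since $s>0$, this fails for large $m$.

\begin{rmk}
Theorem \ref{thm: growth} takes the place of the Lusternik--Schnirelmann inequality of Ginzburg and G\"urel \cite{GG-rev}, quoted as \cite[Theorem 2]{S1}, which assumes that there are no symplectically degenerate maxima. Our proof combines two known devices: Ostrover's argument with a rigid action spectrum \cite{Ostrover}, and the rearrangement of a power into conjugates that Entov and Polterovich use for partial quasi-morphisms \cite{EP-states}. The point is to apply them to a function that is constant near $\fix(\phi)$. Relations between spectral invariants and invariant sets are also studied in the recent preprint \cite{AS}. We have not compared Theorem \ref{thm: growth} with its results, and claim no priority for that theorem as a separate statement.

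For pseudo-rotations, Theorem \ref{thm: doubling} is \cite[Theorem 3]{S1}. We reprove it by a Floer-theoretic form of the classical argument that equivariantly formal spaces have torsion-free equivariant cohomology. The idea of comparing the equivariant PSS map with its reduction at $h=0$ comes from \cite{S1}; see also \cite{CGG2}.
\end{rmk}

The next statement is not needed for Theorem \ref{thm: main}. It shows that the same proof works without the duality property, and so also gives the main theorems of \cite{CGG2} and \cite{S2}.

\begin{prop}\label{prop: super}
If $\QS([pt])=h^{2n}[pt]$, then \eqref{eq: super} holds.
\end{prop}

\section{Preliminaries}

This section lists the facts from Floer theory on which the proof of Theorem \ref{thm: main} relies.

\subsection{Hamiltonian Floer homology}

Let $\cH$ be the space of smooth functions $H$ on $\R/\Z\times M$ such that each $H(t,\cdot)$ has zero mean. Every element of $\til{\Ham}(M,\om)$ is generated by some $H\in\cH$, and its square is then generated by $H^{(2)}(t,x)=2H(2t,x)$. The action of a one-periodic orbit $x$ with capping $\ol x$ is
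\[ \cA_H(\ol x)=\int_0^1H(t,x(t))\,dt-\int_{\ol x}\om. \]
The set $\Spec(H)$ of these actions is closed and has measure zero.

For non-degenerate $H$, the capped orbits generate the Floer complex $CF(H)$. It is finite-dimensional in each degree, and there is an isomorphism $PSS\colon QH(M)\to HF(H)$. For $b\notin\Spec(H)$, the orbits of action less than $b$ span a subcomplex $CF(H)^{<b}$. Denoting the quotient by $CF(H)^{>b}$, we get an exact sequence
\begin{equation}\label{eq: exact}
HF_d(H)^{<b}\xrightarrow{\ i\ }HF_d(H)\xrightarrow{\ j\ }HF_d(H)^{>b}.
\end{equation}
For degenerate $H$ and $b\notin\Spec(H)$, this sequence is by definition that of any sufficiently $C^2$-close non-degenerate Hamiltonian.

Suppose that $H$ generates $\phi$ and that $\fix(\phi)$ is finite. Each capping $\ol x$ of the orbit of $x\in\fix(\phi)$ determines a $\Z$-graded copy $HF^{\loc}_*(H,\ol x)$ of $HF^{\loc}(\phi,x)$, and recapping shifts the grading through the multiples of $2N$. We have the Morse inequalities
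\begin{equation}\label{eq: Morse}
\dim HF_d(H)^{<b}+\dim HF_d(H)^{>b}\leq\sum_{\ol x}\dim HF_d^{\loc}(H,\ol x).
\end{equation}
As usual, they follow from the long exact sequences of the action filtration, since the Floer homology of a short action window around a point of the discrete set $\Spec(H)$ is the direct sum of the local Floer homologies at that level. For these basic properties of local Floer homology see \cite{GG-gap} and \cite[Section 2]{GG-ai}.

\subsection{Spectral invariants}

For $y\in QH(M)\setminus\{0\}$, the number $c(y,H)$ is the infimum of those $b\notin\Spec(H)$ for which $PSS(y)$ lies in the image of $i$, or equivalently in the kernel of $j$. It depends only on the element $\til\phi$ generated by $H$, and we use the notations $c(y,H)$ and $c(y,\til\phi)$ interchangeably. The following properties are standard \cite{Schwarz,Oh}, \cite[Section 12.4]{MS}.
\begin{enumerate}[label=(S\arabic*)]
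\item\label{S: spec} \emph{Spectrality:} $c(y,H)\in\Spec(H)$.
\item\label{S: cont} \emph{Continuity:} $c(y,H)$ is continuous in $H$ for the uniform norm.
\item\label{S: conj} \emph{Conjugation invariance:} $c(y,\til\psi\til\phi\til\psi^{-1})=c(y,\til\phi)$.
\item\label{S: tri} \emph{Triangle inequality:} $c(y*y',\til\phi\til\psi)\leq c(y,\til\phi)+c(y',\til\psi)$ if $y*y'\neq0$.
\end{enumerate}

\subsection{Equivariant Floer homology}

Let $G\in\cH$ be such that $G$ and $G^{(2)}$ are non-degenerate. We use three properties of the constructions of Seidel \cite{Seidel} and Wilkins \cite{Wilkins-PSS}, written here in homological conventions. An account for closed monotone manifolds is given in \cite[Section 3]{CGG2}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E: complex} The module $CF(G^{(2)})[[h]]$ carries an $\F_2[[h]]$-linear differential
\[ d_{\eq}=d+hd_1+h^2d_2+\cdots, \]
where $d$ is the Floer differential and no $d_r$ increases action. Its homology is denoted by $HF_{\eq}(G^{(2)})$.
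\item\label{E: PSS} There is an $\F_2[[h]]$-linear map $PSS_{\eq}\colon QH(M)[[h]]\to HF_{\eq}(G^{(2)})$. For $y\in QH(M)$, setting $h=0$ sends $PSS_{\eq}(y)$ to $PSS(y)\in HF(G^{(2)})$.
\item\label{E: pants} If $c(y,G)<a$, then $PSS_{\eq}(\QS(y))$ is represented by a cycle in the subcomplex $CF(G^{(2)})^{<2a}[[h]]$.
\end{enumerate}
The cycle in \ref{E: pants} is the equivariant pair-of-pants product of $z\otimes z$, where $z\in CF(G)^{<a}$ represents $PSS(y)$. Its class is identified by \cite[Theorem 1.1 and Lemma 1.2]{Wilkins-PSS}. The bound on its action is the usual energy estimate for the pair of pants. The perturbation needed for transversality adds an arbitrarily small error to this estimate (see \cite[Section 3.1]{CGG2}), which the strict inequality absorbs.

\section{Proof of Theorem \ref{thm: main}}

It remains to prove Theorems \ref{thm: growth} and \ref{thm: doubling}.

\subsection{The lower bound}

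For a function $F\in C^\infty(M)$ of zero mean, let $f_t$ be its Hamiltonian flow, and let $\til f_t\in\til{\Ham}(M,\om)$ be the element generated by $tF$.

\begin{lma}\label{lma: shift}
Let $\til\chi\in\til{\Ham}(M,\om)$ cover $\chi$, and let $T\geq0$. Suppose that $F$ equals a constant $\kappa$ on an open set $V$, and that $\fix(\chi f_t)\subset V$ for all $t\in[0,T]$. Then
\[ \ell(\til\chi\til f_T)=\ell(\til\chi)+\kappa T. \]
\end{lma}

\begin{proof}
Let $K\in\cH$ generate $\til\chi$. Then $\til\chi\til f_t$ is generated by the Hamiltonian $L^t\in\cH$ that runs first $tF$ and then $K$, each suitably reparametrized in time. For $t\in[0,T]$, all contractible one-periodic orbits of $L^t$ and of $K$ start in $V$, and the points of $V$ are at rest under the flow of $F$. So the contractible orbits of $L^t$ are exactly those of $K$ preceded by a pause, and the pause adds $\kappa t$ to the action. Thus $\Spec(L^t)=\Spec(K)+\kappa t$. By \ref{S: spec} and \ref{S: cont}, the function $t\mapsto\ell(\til\chi\til f_t)-\kappa t$ is continuous on $[0,T]$ and takes values in $\Spec(K)$. That set has measure zero, so the function is constant.
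\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: growth}]
The finite set $\fix(\phi)$ is displaced from itself by some $g\in\Ham(M,\om)$, for instance by the short-time flow of a function with no critical point in $\fix(\phi)$. Then $g$ also displaces a neighborhood $U$ of $\fix(\phi)$. Fix a lift $\til g$. Choose $F\in C^\infty(M)$ of zero mean, supported in $U$, and equal to $1$ on an open neighborhood $V$ of $\fix(\phi)$. We apply Lemma \ref{lma: shift} twice.

First, there is $s>0$ such that $\fix(\phi f_t)\subset V$ for all $t\in[0,s]$. Otherwise there would be $t_r\to0$ and points $x_r\in\fix(\phi f_{t_r})\setminus V$ converging to some $x\notin V$. This $x$ would be fixed by $\phi$, and its orbit would be contractible, being a uniform limit of contractible loops. That contradicts $\fix(\phi)\subset V$. Put $\til\psi=\til\phi\til f_s$. The lemma, with $\kappa=1$, gives
\begin{equation}\label{eq: gain}
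\ell(\til\psi)=\ell(\til\phi)+s.
\end{equation}

Second, $f_{-t}$ preserves $\supp F$ and $g$ displaces it. Hence, for every $t$, all fixed points of $gf_{-t}$ lie in $M\setminus\supp F$. The lemma, applied to $-F$ with $\kappa=0$, gives $\ell(\til g\til f_{-t})=\ell(\til g)$ for all $t\geq0$. By \eqref{eq: super},
\begin{equation}\label{eq: cost}
\ell(\til f_{-t})\geq\ell(\til g^{-1})+\ell(\til g)=:-C\qquad\text{for all }t\geq0.
\end{equation}

Now write
\[ \til\phi^k=(\til\psi\til f_{-s})^k=\til\psi\cdot\big(\til f_{-s}\til\psi\til f_{s}\big)\cdots\big(\til f_{-(k-1)s}\til\psi\til f_{(k-1)s}\big)\cdot\til f_{-ks}. \]
The right side consists of $k$ conjugates of $\til\psi$ followed by $\til f_{-ks}$. By \eqref{eq: super} and \ref{S: conj}, and then by \eqref{eq: gain} and \eqref{eq: cost},
\[ \ell(\til\phi^k)\geq k\,\ell(\til\psi)+\ell(\til f_{-ks})\geq k\big(\ell(\til\phi)+s\big)-C.\qedhere \]
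\end{proof}

\subsection{The upper bound}

The count of fixed points enters only through the following lemma.

\begin{lma}\label{lma: onto}
Let $K\in\cH$ generate a map $\chi$ with $\fix(\chi)$ finite and $N(\chi,\F_2)=\dim H_*(M)$. Then $j\colon HF(K)\to HF(K)^{>b}$ is onto for every $b\notin\Spec(K)$.
\end{lma}

\begin{proof}
In each degree $d$, \eqref{eq: exact} and \eqref{eq: Morse} give
\begin{align*}
\dim HF_d(K)=\rank i+\rank j&\leq\dim HF_d(K)^{<b}+\dim HF_d(K)^{>b}\\
&\leq\sum_{\ol x}\dim HF^{\loc}_d(K,\ol x).
\end{align*}
Sum over any $2N$ consecutive degrees, or over all degrees if $N=\infty$. The first term sums to $\dim H_*(M)$ and the last to $N(\chi,\F_2)$. These numbers agree, so every inequality is an equality. In particular $\rank j=\dim HF_d(K)^{>b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: doubling}]
Let $H\in\cH$ generate $\til\phi$, and take $a>\ell(H)$ with $2a\notin\Spec(H^{(2)})$. Let $G\in\cH$ be a perturbation of $H$ such that $G$ and $G^{(2)}$ are non-degenerate. If $G$ is sufficiently $C^2$-close to $H$, then $\ell(G)<a$ and $2a\notin\Spec(G^{(2)})$, and Lemma \ref{lma: onto} for $K=H^{(2)}$ says that
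\[ \Phi=j\circ PSS\colon QH(M)\to H_*(D),\qquad D=CF(G^{(2)})^{>2a}, \]
is onto. We claim that $\Phi([pt])=0$. This gives $\ell(G^{(2)})\leq2a$, and the theorem follows on letting first $G\to H$ and then $a\to\ell(H)$.

By \ref{E: complex}, $d_{\eq}$ descends to the quotient $D[[h]]$. Let
\[ \Phi_{\eq}\colon QH(M)[[h]]\to H_*(D[[h]]) \]
be $PSS_{\eq}$ followed by the projection to this quotient. Consider the short exact sequence of complexes
\[ 0\longrightarrow D[[h]]\xrightarrow{\ h\ }D[[h]]\xrightarrow{\ \rho\ }D\longrightarrow0, \]
where $\rho$ sets $h=0$. By \ref{E: PSS}, $\rho_*\Phi_{\eq}(y)=\Phi(y)$ for all $y\in QH(M)$. Since $\Phi$ is onto, so is $\rho_*$. The connecting map in the long exact (Gysin) sequence therefore vanishes, which means that \emph{multiplication by $h$ is injective on $H_*(D[[h]])$}.

Since $\ell(G)<a$, the hypothesis and \ref{E: pants} give
\[ h^{2n}\,\Phi_{\eq}([pt])=\Phi_{\eq}(\QS([pt]))=0. \]
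Hence $\Phi_{\eq}([pt])=0$, and applying $\rho_*$ yields $\Phi([pt])=0$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\begin{rmk}
Of conditions (i)--(iii) we have used only that $\fix(\phi^k)$ is finite and $N(\phi^k,\F_2)=\dim H_*(M)$ for $k=2,4,8,\dots$.
\end{rmk}

\section{Proof of Proposition \ref{prop: super}}

We may assume that $N<\infty$, as otherwise the duality property holds. For $y\in QH_{2n}(M)$, let $\eps(y)\in\F_2$ be the coefficient of $[M]$ in $y$. We need two more results from the literature.

The first is the general duality formula of Entov and Polterovich \cite[Lemma 2.2]{EP-Calabi}; see \cite{Usher} for arbitrary coefficient fields. For the point class it reads
\begin{equation}\label{eq: duality}
-\ell(\til\phi)=\inf\big\{c(y,\til\phi^{-1})\ \big|\ y\in QH_{2n}(M),\ \eps(y)=1\big\}.
\end{equation}
The second is the composition law of Seidel and Wilkins \cite[Section 1c]{SW}. To each $y\in QH(M)$ they assign an $\F_2[[h]]$-linear endomorphism $Q\Sigma_y$ of $QH(M)[[h]]$, with $Q\Sigma_y([M])=\QS(y)$ and $Q\Sigma_y\circ Q\Sigma_{y'}=Q\Sigma_{y*y'}$. In particular,
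\begin{equation}\label{eq: Cartan}
\QS(y*y')=Q\Sigma_y(\QS(y')).
\end{equation}
Recall also that $\QS(\sum q^rx_r)=\sum q^{2r}\QS(x_r)$ for $x_r\in H_*(M)$. For $x\in H_d(M)$, the class $\QS(x)$ is the classical square $Sq(x)$ plus terms with positive powers of $q$, and the coefficient of $h^{2n-d}$ in $Sq(x)$ is $x$.

\begin{proof}[Proof of Proposition \ref{prop: super}]
We first show that
\begin{equation}\label{eq: character}
y*[pt]=\eps(y)[pt]\qquad\text{for all }y\in QH_{2n}(M).
\end{equation}
Put $y_0=y-\eps(y)[M]$ and $x=y_0*[pt]$. By \eqref{eq: Cartan} and the hypothesis, $\QS(x)$ is divisible by $h^{2n}$. Since $x$ has degree zero, $x=\sum_{r\geq0}q^rx_r$ with $x_r\in H_{2Nr}(M)$. The coefficient of $[pt]$ in a quantum product is the classical intersection number of the factors, because three-point invariants with an insertion of $[M]$ vanish in non-zero curve classes. As $y_0$ has no $[M]$-component, it follows that $x_0=0$.

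Suppose that $x\neq0$, and let $r\geq1$ be minimal with $x_r\neq0$. The coefficient of $q^{2r}$ in $\QS(x)$ is then $Sq(x_r)$. It contains the non-zero term $h^{2n-2Nr}x_r$, so it is not divisible by $h^{2n}$. This contradiction proves \eqref{eq: character}.

By \eqref{eq: character} and associativity, $\eps(y'*y)=\eps(y')\eps(y)$ for all $y,y'\in QH_{2n}(M)$. So whenever $\eps(y)=\eps(y')=1$, \eqref{eq: duality} and \ref{S: tri} give
\[ -\ell(\til\phi\til\psi)\leq c(y'*y,\til\psi^{-1}\til\phi^{-1})\leq c(y',\til\psi^{-1})+c(y,\til\phi^{-1}). \]
Taking the infimum over $y$ and $y'$ and using \eqref{eq: duality} again, we obtain \eqref{eq: super}.
\end{proof}

\end{document}
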